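\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\greedy}{\mathcal{S}_g}
\newcommand{\del}{\delta}
\DeclareMathOperator{\supp}{supp}

\title{Online Card Games and Exponential Clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One player deals out a deck in an order of their choosing, and a second player tries to name each card before it is shown. Spiro proved that the dealer has exactly one way to minimize the expected number of correct guesses, which is to choose uniformly among the remaining card types in every round. He also showed that this strategy stays optimal when the two players exchange objectives, and he found the asymptotic values of both games.

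We give a short, self-contained proof of these results. For an arbitrary deck, the values of the two games are the expected maximum and the expected minimum of independent gamma random variables. One identity about these expectations gives optimality and uniqueness together, as well as an explicit optimal strategy for the guesser.
\end{abstract}

\section{Introduction}
Two players, Guesser and Shuffler, play with a deck containing $n$ types of cards and $m$ cards of each type. In every round Shuffler picks one of the remaining cards while Guesser, at the same moment, names a type. The card is shown and thrown away, and Guesser scores a point if it has the type that was named. Play stops when no cards are left. This is the \textit{Guesser-Shuffler game} of Spiro~\cite{S}. We write $C_{m,n}(\cG,\cS)$ for the final score when Guesser follows the strategy $\cG$ and Shuffler follows the strategy $\cS$.

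The case $n=2$ goes back to the work of Blackwell and Hodges~\cite{BH} on selection bias in clinical trials. If Shuffler deals the cards in a uniformly random order, one obtains the complete feedback model of Diaconis and Graham~\cite{DG}. In that model, with $m$ fixed, the largest expected score is asymptotic to $H_m\log n$ by work of Diaconis, Graham, He, and Spiro~\cite{DGHS}, and the smallest is asymptotic to $\Gamma(1+1/m)n^{-1/m}$ by work of He and Ottolini~\cite{HO}. Here $H_m=1+\frac12+\cdots+\frac1m$, and all logarithms are natural.

Shuffler can do better than a uniform shuffle. Call $\cS$ a \textit{minimizing Shuffler strategy} if it minimizes $\max_{\cG}\E[C_{m,n}(\cG,\cS)]$ for all $m,n$, and a \textit{maximizing Shuffler strategy} if it maximizes $\min_{\cG}\E[C_{m,n}(\cG,\cS)]$ for all $m,n$.

\begin{defn}
A Shuffler strategy is \textit{greedy at} a given nonempty deck if, faced with that deck, it picks uniformly among the types that are present. The \textit{greedy strategy} $\greedy$ is the one that is greedy at every nonempty deck.
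\end{defn}

The purpose of this paper is to give a simpler proof of the main result of \cite{S}, which is the following theorem, and of its asymptotic companion.

\begin{thm}[\cite{S}]\label{thm:greedy}
The greedy strategy is the unique minimizing Shuffler strategy, and it is also a maximizing Shuffler strategy. More precisely, a Shuffler strategy is maximizing if and only if it is greedy at every deck from which no type is missing.
\end{thm}

\begin{thm}[\cite{S}]\label{thm:main}
If $m$ is fixed and $n\to\infty$, then
\begin{align}
\min_{\cS}\max_{\cG}\E[C_{m,n}(\cG,\cS)]=\max_{\cG}\E[C_{m,n}(\cG,\greedy)]&\sim\log n,\label{eq:mainMin}\\
\max_{\cS}\min_{\cG}\E[C_{m,n}(\cG,\cS)]=\min_{\cG}\E[C_{m,n}(\cG,\greedy)]&\sim\Gamma\left(1+\frac1m\right)(m!)^{1/m}\,n^{-1/m}.\label{eq:mainMax}
\end{align}
\end{thm}

As in \cite{S}, we prove Theorem~\ref{thm:greedy} for decks with arbitrary multiplicities; see Theorem~\ref{thm:tech}.

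The only earlier proof of these theorems that we know of is the original one. It compares the unknown values of neighboring decks through two inequalities, the second of which ranges over all sets of card types. Each inequality is proved by taking a minimal counterexample and modifying an optimal strategy, and a perturbation argument then excludes the strategies that are not greedy. Spiro, Surya, and Zeng~\cite{SSZ} later used the same scheme for a version of Rock, Paper, Scissors. The asymptotics in \cite{S} need a separate analysis, which relies on theorems of Foata, Han, and Lass~\cite{FHL} and of Klamkin and Newman~\cite{KN}.

We instead write down the value at the outset. Give each card an independent exponential lifetime of mean $1$, and let $T_i$ be the total lifetime of the cards of type $i$. Removing a card of type $i$ lowers $\E[\max_j T_j]$ by exactly the probability $q_i$ that $T_i$ is the largest of the $T_j$. If Shuffler draws type $i$ with probability $p_i$, then on average $\E[\max_jT_j]$ drops by $\sum_i p_iq_i$, while Guesser can earn $\max_i p_i$. The minimizing half of Theorem~\ref{thm:greedy} thus comes down to the fact that a weighted average is at most a maximum. The other half uses $\E[\min_jT_j]$ in the same way, and Theorem~\ref{thm:main} becomes a short calculation with independent random variables. From the argument of \cite{S} we keep only the one-round recurrence, which we reprove as Lemma~\ref{lem:recurrence}.

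The idea behind this approach comes from online learning. Abernethy, Warmuth, and Yellin~\cite{AWY} solved a betting game whose value is a normalized coupon collector time, and in which the optimal bets are the discrete differences of the value. The first half of our Lemma~\ref{lem:key} is a continuous-time form of their description of these differences as survival probabilities. Abernethy and Warmuth~\cite{AW} extended the method to adversaries with general budgets. The bettor in those papers tries to avoid the adversary's move, and the game in \eqref{eq:mainMax}, stopped when the first type runs out, is of this kind. Exponential clocks are also a standard tool for urn problems; see Holst~\cite{H}. Our contribution is to observe that these ideas settle the Guesser-Shuffler game for both objectives, including the classification of Shuffler's optimal strategies. We note that for two types of equal multiplicity, the fact that $\greedy$ minimizes the score is already in \cite{BH}. None of the results cited above are used in our proofs.

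We prove Theorem~\ref{thm:greedy} in Section~\ref{sec:optimal} and Theorem~\ref{thm:main} in Section~\ref{sec:asy}. Section~\ref{sec:concluding} describes optimal strategies for Guesser and closes with a question.

\section{Proof of Theorem~\ref{thm:greedy}}\label{sec:optimal}
We use the formal model of \cite{S}. A \textit{deck} is a vector $d=(d_1,\ldots,d_n)$ of non-negative integers, where $d_i$ counts the cards of type $i$. Let $\supp(d)=\{i:d_i>0\}$, and call $d$ \textit{fully-supported} if $\supp(d)=[n]$. We write $\del_i$ for the $i$th unit vector, and $d'\le d$ if $d'_i\le d_i$ for all $i$.

A \textit{Guesser strategy} $\cG$ assigns to each nonzero deck $d$ a probability distribution on $[n]$, and a \textit{Shuffler strategy} $\cS$ assigns to it a probability distribution on $\supp(d)$. In a round played at $d$ the players sample independently from these distributions, and if Shuffler's sample is $i$, then the next deck is $d-\del_i$. Let $C(d,\cG,\cS)$ be the number of rounds in which the samples agree when the initial deck is $d$, and put
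\[f(d,\cS)=\max_{\cG}\E[C(d,\cG,\cS)],\qquad F(d,\cS)=\min_{\cG}\E[C(d,\cG,\cS)].\]

\begin{lem}\label{lem:recurrence}
Suppose that at the nonzero deck $d$, the strategy $\cS$ picks type $i$ with probability $p_i$. Let $p_{\max}=\max_{i\in[n]}p_i$ and $p_{\min}=\min_{i\in[n]}p_i$. Then
\[f(d,\cS)=p_{\max}+\sum_{i\in\supp(d)}p_if(d-\del_i,\cS),\qquad F(d,\cS)=p_{\min}+\sum_{i\in\supp(d)}p_iF(d-\del_i,\cS).\]
\end{lem}
\begin{proof}
The guesses have no effect on the sequence of decks. Hence the expected score is maximized by naming a most likely type at every deck, and minimized by naming a least likely type at every deck. Conditioning on the first card gives the two formulas.
\end{proof}

We now define the quantities that will turn out to be the values of the two games. Let $X_{i,k}$, for $i\in[n]$ and $k\ge1$, be independent exponential random variables of mean $1$. For a deck $d$, set
\[T_i(d)=\sum_{k=1}^{d_i}X_{i,k},\qquad v(d)=\E\Big[\max_{i\in[n]}T_i(d)\Big],\qquad V(d)=\E\Big[\min_{i\in[n]}T_i(d)\Big],\]
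and let
\[q_i(d)=\Pr[T_i(d)>T_j(d)\text{ for all }j\ne i],\qquad Q_i(d)=\Pr[T_i(d)<T_j(d)\text{ for all }j\ne i].\]
The variables $T_i(d)$ with $i\in\supp(d)$ are independent and have positive densities on $(0,\infty)$, while the others are $0$. So if $d\neq0$, the numbers $q_i(d)$ with $i\in\supp(d)$ are positive and sum to $1$. If $d$ is fully-supported, the same is true of the numbers $Q_i(d)$.

The next lemma is the identity on which the proof rests.

\begin{lem}\label{lem:key}
For every deck $d$ and every $i\in\supp(d)$,
\[v(d)-v(d-\del_i)=q_i(d),\qquad V(d)-V(d-\del_i)=Q_i(d).\]
\end{lem}
\begin{proof}
If $n=1$, then both sides of each identity equal $1$, so assume $n\ge2$. Let $X=X_{i,d_i}$. For every real $c$ we have
\[\E[\max(X,c)]-\max(0,c)=\Pr[X>c],\qquad \E[\min(X,c)]-\min(0,c)=\Pr[X<c].\]
Indeed, both sides of the first formula equal $1$ if $c\le0$ and $e^{-c}$ if $c>0$. The second follows because the two left-hand sides add up to $\E[X]=1$.

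Let $A=T_i(d-\del_i)$ and $B=\max_{j\ne i}T_j(d)$. Then $T_i(d)=A+X$, and $X$ is independent of $(A,B)$. Conditioning on $(A,B)$ and using the first formula with $c=B-A$ gives
\[v(d)-v(d-\del_i)=\E[\max(A+X,B)-\max(A,B)]=\Pr[A+X>B]=q_i(d).\]
With $B=\min_{j\ne i}T_j(d)$ instead, the second formula gives
\[V(d)-V(d-\del_i)=\E[\min(A+X,B)-\min(A,B)]=\Pr[A+X<B]=Q_i(d).\qedhere\]
\end{proof}

This is enough to find the value, and all of Shuffler's optimal strategies, from any initial deck.

\begin{thm}\label{thm:tech}
Let $d$ be a deck and $\cS$ a Shuffler strategy.
\begin{itemize}
\item[(a)] We have $f(d,\cS)\ge v(d)$, with equality if and only if $\cS$ is greedy at every nonzero $d'\le d$.
\item[(b)] We have $F(d,\cS)\le V(d)$, with equality if and only if $\cS$ is greedy at every fully-supported $d'\le d$.
\end{itemize}
\end{thm}
\begin{proof}
We use induction on $\sum_j d_j$, with $p_i$ as in Lemma~\ref{lem:recurrence}. All sums below run over $i\in\supp(d)$.

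(a) If $d=0$, then both sides are $0$ and the condition on $\cS$ is vacuous. Otherwise Lemma~\ref{lem:key} gives $v(d)=\sum_ip_i\big(q_i(d)+v(d-\del_i)\big)$. Subtracting this from the recurrence for $f$ and using $\sum_iq_i(d)=1$, we get
\[f(d,\cS)-v(d)=\sum_iq_i(d)\,(p_{\max}-p_i)+\sum_ip_i\big(f(d-\del_i,\cS)-v(d-\del_i)\big).\]
Every term on the right is non-negative, those in the second sum by induction. This proves the inequality, and equality holds exactly when both sums vanish. Since each $q_i(d)$ is positive, the first sum vanishes if and only if $\cS$ is greedy at $d$. In that case each $p_i$ in the second sum is positive, so by induction the second sum vanishes if and only if $\cS$ is greedy at every nonzero $d'\le d-\del_i$ for every $i\in\supp(d)$. These are precisely the nonzero decks $d'\le d$ other than $d$.

(b) If $d$ is not fully-supported, then $V(d)=0$, and $F(d,\cS)=0$ because Guesser can always name a missing type. The condition on $\cS$ is then vacuous. If $d$ is fully-supported, then $\sum_iQ_i(d)=1$, and the two lemmas give
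\[V(d)-F(d,\cS)=\sum_iQ_i(d)\,(p_i-p_{\min})+\sum_ip_i\big(V(d-\del_i)-F(d-\del_i,\cS)\big).\]
Again every term is non-negative. Since each $Q_i(d)$ is positive, the first sum vanishes if and only if $\cS$ is greedy at $d$. In that case, by induction, the second sum vanishes if and only if $\cS$ is greedy at every other fully-supported $d'\le d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
The strategy $\greedy$ attains both bounds of Theorem~\ref{thm:tech}, so for every deck $d$,
\begin{equation}\label{eq:values}
\min_{\cS}f(d,\cS)=f(d,\greedy)=v(d),\qquad \max_{\cS}F(d,\cS)=F(d,\greedy)=V(d).
\end{equation}
Thus $\cS$ is minimizing if and only if equality holds in (a) for all decks $d=(m,\ldots,m)$, and it is maximizing if and only if equality holds in (b) for all such decks. Every deck $d'$ satisfies $d'\le(m,\ldots,m)$ for some $m$, so the equality conditions in Theorem~\ref{thm:tech} give the result.
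\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:asy}
Let $d=(m,\ldots,m)$ and $T_i=T_i(d)$, so that $T_1,\ldots,T_n$ are independent gamma variables of shape $m$. The equalities in Theorem~\ref{thm:main} are contained in \eqref{eq:values}, and it remains to estimate $v(d)=\E[\max_iT_i]$ and $V(d)=\E[\min_iT_i]$. These estimates are classical (compare \cite{NS,KN,H}), and we include their short proofs.

\begin{proof}[Proof of \eqref{eq:mainMin}]
Since $T_i\ge X_{i,1}$, the substitution $u=1-e^{-t}$ gives
\[v(d)\ge\E\big[\max_iX_{i,1}\big]=\int_0^\infty\big(1-(1-e^{-t})^n\big)\,dt=\int_0^1\frac{1-u^n}{1-u}\,du=H_n\ge\log n.\]
In the other direction, for any $0<\theta<1$, Jensen's inequality gives
\[e^{\theta v(d)}\le\E\big[\max_ie^{\theta T_i}\big]\le n\,\E[e^{\theta T_1}]=n(1-\theta)^{-m}.\]
Hence $\limsup_{n\to\infty}v(d)/\log n\le1/\theta$, and we let $\theta\to1$.
\end{proof}

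\begin{proof}[Proof of \eqref{eq:mainMax}]
Let $h(t)=\Pr[T_1>t]=e^{-t}\sum_{k<m}t^k/k!$ and $h_n(x)=h(xn^{-1/m})^n$. Then
\[n^{1/m}V(d)=n^{1/m}\int_0^\infty h(t)^n\,dt=\int_0^\infty h_n(x)\,dx.\]
As $t\to0$ we have $h(t)=1-t^m/m!+O(t^{m+1})$, so $h_n(x)\to e^{-x^m/m!}$ for every $x\ge0$. In particular there is a constant $\rho<1$ with $h_n(1)\le\rho$ for all large $n$. The function $h$ is decreasing, and for $s,t\ge0$ the binomial theorem gives
\[h(s+t)=e^{-s-t}\sum_{a+b<m}\frac{s^at^b}{a!\,b!}\le h(s)h(t).\]
Therefore $h_n(x)\le h_n(1)^{\lfloor x\rfloor}\le\rho^{\lfloor x\rfloor}$ for all large $n$. By dominated convergence,
\[n^{1/m}V(d)\to\int_0^\infty e^{-x^m/m!}\,dx=\Gamma\left(1+\frac1m\right)(m!)^{1/m}.\qedhere\]
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}
\textbf{Strategies for Guesser.} Spiro~\cite{S} asked how Guesser should play, and reported computations indicating that the answer is complicated. Lemma~\ref{lem:key} supplies optimal strategies, which are analogues of the betting strategies in \cite{AWY,AW}. At a nonzero deck $d$, let $\cG_{\max}$ name type $i$ with probability $q_i(d)$. Let $\cG_{\min}$ name type $i$ with probability $Q_i(d)$ if $d$ is fully-supported, and name a missing type otherwise.

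\begin{prop}\label{prop:guesser}
For every deck $d$ and every Shuffler strategy $\cS$,
\[\E[C(d,\cG_{\max},\cS)]=v(d),\qquad\E[C(d,\cG_{\min},\cS)]=V(d).\]
\end{prop}
\begin{proof}
Consider a round played at the deck $d'$, and condition on the earlier rounds and on Shuffler's current choice $i$. By Lemma~\ref{lem:key}, the strategy $\cG_{\max}$ scores with probability $v(d')-v(d'-\del_i)$. Along any play of the game these differences add up to $v(d)-v(0)=v(d)$. The same argument applies to $\cG_{\min}$ and $V$, since $V$ vanishes once a type is missing.
\end{proof}

By \eqref{eq:values}, Guesser cannot guarantee more than $v(d)$ or less than $V(d)$, so both strategies are optimal. They are also easy to carry out. If the $k$th card of type $i$ is dealt at time $X_{i,1}+\cdots+X_{i,k}$, then by memorylessness the cards appear in the order of a greedy shuffle. So in each round Guesser can privately simulate a fresh greedy shuffle of the remaining cards. The strategy $\cG_{\max}$ names the type that runs out last in the simulation, and $\cG_{\min}$ names the type that runs out first.

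\medskip
\noindent\textbf{Strategies with Memory.} The proof of Proposition~\ref{prop:guesser} still applies if Shuffler's choices depend on the whole history of the game, and memory does not help Guesser against $\greedy$. Hence the values $v(d)$ and $V(d)$, and the optimality of $\greedy$, are unchanged when such strategies are allowed.

\medskip
\noindent\textbf{Other Games.} In semi-restricted Rock, Paper, Scissors, one player must use each move a prescribed number of times. A greedy strategy is again uniquely optimal for that player~\cite{SSZ}. Janson~\cite{J} found the asymptotic value of the game, and suggested that optimal play for the unrestricted player is likely to be very complicated.

\begin{quest}
Does the unrestricted player have an optimal strategy that can be read off, in each round, from one simulation of the opponent's greedy play?
\end{quest}

\end{document}
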